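\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\OR}{\overline{R}}
\DeclareMathOperator{\minr}{\min\overline{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Counting graphs with small ordered Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{ordered Ramsey number} $\OR(\cG)$ of a graph $\cG$ with linearly ordered vertices is the least $N$ for which an order-preserving monochromatic copy of $\cG$ occurs in each red-blue coloring of the complete graph on $\{1,\dots,N\}$. Balko, Jel\'{\i}nek, and Valtr proved that, for fixed $d\ge3$, all orderings $\cG$ of a typical $d$-regular graph with $n$ vertices satisfy $\OR(\cG)\ge n^{3/2-1/d}/(4\log n\log\log n)$.

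We give a short self-contained proof of their theorem, including its version for non-integral degrees, and we remove the logarithmic factors. The proof counts the ordered graphs with $\OR(\cG)\le N$ by deleting one edge at a time.

A variant of the count raises the exponent to $2-2/d-o(1)$ and recovers the lower bound of the same authors for random ordered matchings. We also include a short proof of their linear upper bound for maximum degree two.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{ordered graph} $\cG$ is a simple graph $G$ together with a linear order of its vertices, and it is also called an \emph{ordering} of $G$. Unless stated otherwise, we identify the vertices of $\cG$, from left to right, with the elements of $[n]=\{1,\dots,n\}$. We write $\cK_N$ for the complete graph on $[N]$, and a \emph{coloring} of $\cK_N$ makes each of its edges red or blue.

A \emph{monochromatic copy} of $\cG$ in a coloring of $\cK_N$ is an increasing map $[n]\to[N]$ that sends all edges of $\cG$ to edges of one color. The \emph{ordered Ramsey number} $\OR(\cG)$ is the least $N$ for which each coloring of $\cK_N$ has such a copy. Isolated vertices have to be mapped too, so $\OR(\cG)\ge n$. Deleting an edge, while keeping all vertices, cannot increase $\OR(\cG)$. For an unordered graph $G$, let $\minr(G)$ be the minimum of $\OR(\cG)$ over the orderings $\cG$ of $G$.

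Logarithms are binary. An event holds \emph{asymptotically almost surely} if its probability is $1-o(1)$ as $n\to\infty$.

\section{Previous results}

Graphs of bounded degree have linear Ramsey numbers, by a theorem of Chv\'atal, R\"odl, Szemer\'edi, and Trotter~\cite{crst}. This fails for ordered graphs. Balko, Cibulka, Kr\'al, and Kyn\v{c}l~\cite{bckk} and Conlon, Fox, Lee, and Sudakov~\cite{cfls} found ordered matchings whose ordered Ramsey numbers grow faster than any polynomial. Every matching also has an ordering with a linear ordered Ramsey number, and Conlon et al.~\cite[Problem~6.7]{cfls} asked whether random $3$-regular graphs lack such an ordering.

Balko, Jel\'{\i}nek, and Valtr~\cite{bjv} showed that they do, and that an average degree slightly above $2$ is already enough. Following them, for real $\rho>0$ with $\lceil\rho n\rceil$ even, we call an $n$-vertex graph \emph{$\rho$-regular} if it has $\lceil\rho n\rceil/2$ edges and all its degrees lie in $\{\lfloor\rho\rfloor,\lceil\rho\rceil\}$. Whenever such graphs exist, $G(\rho,n)$ denotes a uniformly random $\rho$-regular graph on $[n]$.

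\begin{theorem}[{\cite[Theorem~3.1]{bjv}}]\label{thm-bjv}
Each of the following holds asymptotically almost surely.
\begin{enumerate}[label=(\roman*)]
\item If $\rho>2$ is a fixed real number, then
\[\minr(G(\rho,n))\ge\frac{n^{3/2-1/\rho}}{4\log n\log\log n}.\]
\item If $\rho=2+9\log\log n/\log n$, then
\[\minr(G(\rho,n))\ge\frac{n\log n}{2\log\log n}.\]
\end{enumerate}
\end{theorem}

The survey~\cite[Section~2.4]{survey} lists the resulting bound for $3$-regular graphs as the best one known. We are not aware of a later improvement or of a second proof.

The proof in~\cite{bjv} first shows that, in every partition of the vertices of $G(\rho,n)$ into small sets, many pairs of sets are joined by an edge. This step combines a union bound over all set partitions with the asymptotic enumeration of Bender and Canfield~\cite{bc}, and it requires balancing several auxiliary parameters. Each ordering is then avoided by a blow-up of a random coloring. Such colorings were applied to ordered matchings in~\cite[Theorem~2.4]{cfls}, and earlier to unordered graphs by Graham, R\"odl, and Ruci\'nski~\cite{grr}.

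\section{Our results}

Our main purpose is to give a simpler proof of Theorem~\ref{thm-bjv}. It yields the following stronger statement, in which $\rho$ may depend on $n$.

\begin{theorem}\label{thm-main}
Let $\rho\ge2$ and $n$ be such that $G(\rho,n)$ is defined. With probability at least $1-2^{-n}$,
\[\minr(G(\rho,n))>\frac{n^{3/2-1/\rho}}{1000\lceil\rho\rceil^2}.\]
\end{theorem}

We keep the random coloring of~\cite{bjv,cfls}, but we use it only to show that an ordered graph with a small ordered Ramsey number cannot have many edges far from each other. Thus at least half of its edges are close to another edge. If such an edge is deleted, there are few ways to put it back, and so by induction there are few such graphs. This argument needs no lemma about partitions of the random graph, no asymptotic enumeration, and no balancing of parameters.

The last step is to multiply the count by $n!$ and compare it with the number of regular graphs. Wood~\cite{wood}, following Bar\'at, Matou\v{s}ek, and Wood~\cite{bmw}, made the same comparison to obtain $d$-regular graphs with queue-number $\Omega(n^{1/2-1/d})$.

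The whole proof of Theorems~\ref{thm-bjv} and~\ref{thm-main} is in Section~\ref{sec-main}. The two later sections are supplements. In Section~\ref{sec-two} we reprove~\cite[Theorem~3.2]{bjv}, which shows that no superlinear bound holds for $\rho=2$. Unlike the original proof, ours uses neither the triangle removal lemma nor the K\H{o}v\'ari--S\'os--Tur\'an theorem. We do not treat the Tur\'an-type variant~\cite[Theorem~3.3]{bjv}.

\begin{theorem}\label{thm-two}
If $G$ has $n$ vertices and maximum degree at most $2$, then $\minr(G)\le240n$.
\end{theorem}

In Section~\ref{sec-better} we repeat the count with a finer notion of closeness. For a permutation $\pi$ of $[n]$, let $\cM(\pi)$ be the ordered matching on $[2n]$ that joins $i$ to $n+\pi(i)$ for each $i\in[n]$.

\begin{theorem}\label{thm-better}
There is an absolute constant $c>0$ for which each of the following holds asymptotically almost surely.
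\begin{enumerate}[label=(\roman*)]
\item If $\rho>2$ is fixed, then $\minr(G(\rho,n))\ge c\lceil\rho\rceil^{-4}n^{2-2/\rho}/\log^2n$.
\item If $\pi$ is uniformly random, then $\OR(\cM(\pi))\ge cn^2/\log^2n$.
\end{enumerate}
\end{theorem}

Part~(i) appears to be new. For $3$-regular graphs, it improves the exponent from $7/6$ to $4/3$. Part~(ii) is~\cite[Theorem~3.5]{bjv}.

\section{A lower bound for all orderings of random regular graphs}\label{sec-main}

Let us begin by checking that Theorem~\ref{thm-main} implies Theorem~\ref{thm-bjv}. Part~(i) is immediate. In part~(ii), we have $\rho\le3$ for large $n$, and hence
\[n^{3/2-1/\rho}=n\cdot n^{(\rho-2)/(2\rho)}=n(\log n)^{9/(2\rho)}\ge n(\log n)^{3/2}.\]
Theorem~\ref{thm-main} then gives the lower bound $n(\log n)^{3/2}/9000$, which is more than required for large $n$.

We now prove Theorem~\ref{thm-main}. From here on, $N$ may be any positive real number. The \emph{distance} between pairs $\{u,v\}$ and $\{u',v'\}$ of integers, where $u<v$ and $u'<v'$, is $\max\{|u-u'|,|v-v'|\}$.

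\begin{lemma}\label{lem-close}
Let $\cG$ be an ordered graph on $[n]$ with $\OR(\cG)\le N$, and let $t$ be a positive integer. Among any $7t$ edges of $\cG$, some two are at distance less than $N/t$.
\end{lemma}

\begin{proof}
Suppose that some $7t$ edges are pairwise at distance at least $N/t$, and delete all other edges. Put $s=\lceil N/t\rceil$ and split $[st]$ into $t$ consecutive \emph{blocks} of size $s$. Independently for all $1\le i\le j\le t$, toss a fair coin to choose one color for all edges of $\cK_{st}$ with left end in the $i$th block and right end in the $j$th block.

Fix an increasing map $[n]\to[st]$. Two vertices sent to the same block differ by at most $s-1<N/t$. The images of the $7t$ edges are therefore colored by different coins, and they all get the same color with probability $2^{1-7t}$.

Since the map is increasing, this event is determined by how many non-isolated vertices go to each block. There are at most $14t$ such vertices, so all the maps together define at most $\binom{15t}{t}\le(15e)^t<2^{6t}$ different events. Their union has probability less than $2^{1-t}\le1$. Thus some coloring of $\cK_{st}$ has no monochromatic copy of $\cG$, which contradicts $st\ge N$.
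\end{proof}

For given $n$ and $N$, let $a_m$ be the number of ordered graphs $\cG$ on $[n]$ with $m$ edges and with $\OR(\cG)\le N$.

\begin{lemma}\label{lem-count}
For every $m\ge0$, we have $a_m\le(112N)^{2m}/(m!)^2$.
\end{lemma}

\begin{proof}
We may assume that $N\ge n$, as otherwise $a_m=0$. Since $a_0=1$, it is enough to prove that
\[a_k\le(112N/k)^2a_{k-1}\qquad\text{for all }k\ge1.\]
For $k<14$, this follows from the trivial bound $a_k\le n^2a_{k-1}$.

For $k\ge14$, put $t=\lfloor k/14\rfloor$ and $r=N/t\le28N/k$. Call an edge \emph{crowded} if it is at distance less than $r$ from another edge. By Lemma~\ref{lem-close}, a graph $\cG$ counted by $a_k$ has fewer than $7t\le k/2$ edges that are not crowded. So there are at least $ka_k/2$ ways to choose such a graph $\cG$ together with a crowded edge $f$.

On the other hand, $\cG-f$ is counted by $a_{k-1}$, and $f$ is within distance $r$ of one of its $k-1$ edges. At most $(2\lfloor r\rfloor+1)^2-1\le8r^2$ other pairs are within distance $r$ of a given pair. Hence $ka_k/2\le8r^2ka_{k-1}$, that is, $a_k\le(4r)^2a_{k-1}\le(112N/k)^2a_{k-1}$.
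\end{proof}

The only fact we need about regular graphs is that there are many of them. Much sharper estimates are classical~\cite{bc}, but the following one suffices.

\begin{lemma}\label{lem-many}
Let $G$ be a graph on $[n]$ with $m\ge1$ edges and with all degrees at most an integer $\Delta$. At least $m!/\Delta^{4m}$ graphs on $[n]$ have the same degree as $G$ at every vertex.
\end{lemma}

\begin{proof}
Greedily partition the vertices into $\Delta^2+1$ classes so that no two vertices of one class are adjacent or have a common neighbor. The edges between any two classes form a matching. This splits $E(G)$ into $q=\binom{\Delta^2+1}{2}\le\Delta^4$ matchings, of sizes $m_1,\dots,m_q$. The two sides of the $i$th matching can be matched anew in $m_i!$ ways, which changes no degree and creates no multiple edge. We obtain $m_1!\cdots m_q!$ different graphs, and $m_1!\cdots m_q!\ge m!/q^m$ by the multinomial theorem.
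\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Put $\Delta=\lceil\rho\rceil$ and $m=\lceil\rho n\rceil/2$, so that $m\ge\rho n/2\ge n$. Every graph $G$ on $[n]$ with $m$ edges and $\minr(G)\le N$ arises by permuting the vertices of a graph counted by $a_m$. By Lemma~\ref{lem-many}, there are at least $m!/\Delta^{4m}$ graphs on $[n]$ that are $\rho$-regular. As $n!\le n^n\le n^{2m/\rho}$, we get
\begin{equation}\label{eq-prob}
\Pr\bigl[\minr(G(\rho,n))\le N\bigr]\le\frac{n!\,a_m}{m!/\Delta^{4m}}\le\bigl(\Delta^4n^{2/\rho}\bigr)^m\frac{a_m}{m!}.
\end{equation}
Take $N=n^{3/2-1/\rho}/(1000\Delta^2)$. By Lemma~\ref{lem-count} and the inequality $m!\ge(m/e)^m\ge(n/e)^m$, the right-hand side is at most
\[\left(\frac{112^2e^3\Delta^4N^2}{n^{3-2/\rho}}\right)^m=\left(\frac{112^2e^3}{10^6}\right)^m\le2^{-n}.\qedhere\]
\end{proof}

\section{A linear bound for maximum degree two}\label{sec-two}

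To prove Theorem~\ref{thm-two}, we find a fixed ordering of the square of a path among the monochromatic triangles. This ordering and the deletion process below are those used for crossing tight paths by F\"uredi, Jiang, Kostochka, Mubayi, and Verstra\"ete~\cite[Section~5.3]{fjkmv}. A similar process for edges appears in~\cite[Lemma~5.1]{bjv}.

\begin{proof}[Proof of Theorem~\ref{thm-two}]
We may assume that $n\ge3$. Let $Q$ have vertices $v_1,\dots,v_n$ and edges $\{v_i,v_j\}$ for $1\le|i-j|\le2$. Any three or more consecutive vertices of $Q$ form the vertex set of a cycle, which goes forward through every other vertex and returns through the rest. Placing the components of $G$ one after another, we see that $G$ is isomorphic to a spanning subgraph of $Q$. Let $\cQ$ be the ordering of $Q$ that sorts the vertices $v_i$ first by $i\bmod3$ and then by $i$. It suffices to show that $\OR(\cQ)\le240n$.

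Given a coloring of $\cK_{240n}$, split its vertices into six intervals of size $M=40n$. Each of the $M^6$ choices of one vertex from every interval contains a monochromatic triangle, and each such triangle lies in $M^3$ choices. So at least $M^3$ monochromatic triangles meet three different intervals. There are $20$ triples of intervals and two colors. Hence there are three of the intervals, $I_0,I_1,I_2$ from left to right, and a set $T_n$ of at least $M^3/40=nM^2$ triangles of one color that meet all three.

For $i=n,n-1,\dots,4$, let $T_{i-1}$ consist of the triangles of $T_i$ that can be turned into another triangle of $T_i$ by increasing their vertex in $I_{i\bmod3}$. For each choice of the other two vertices, at most one triangle is lost. Thus $|T_{i-1}|\ge|T_i|-M^2$, and $T_3$ is nonempty.

Choose $\{x_1,x_2,x_3\}\in T_3$ with $x_i\in I_{i\bmod3}$. For $i=4,\dots,n$, given $\{x_{i-3},x_{i-2},x_{i-1}\}\in T_{i-1}$, we can choose $x_i>x_{i-3}$ in $I_{i\bmod3}$ with $\{x_{i-2},x_{i-1},x_i\}\in T_i$. The map $v_i\mapsto x_i$ is a monochromatic copy of $\cQ$.
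\end{proof}

\section{A larger exponent and a lower bound for ordered matchings}\label{sec-better}

Theorem~\ref{thm-better} rests on a version of Lemma~\ref{lem-close} in which the two edges are much closer at one of their ends. Given $n$, $N$, and $t$, call two distinct pairs \emph{near} if they can be written as $\{u,v\}$ and $\{u',v'\}$ with $|u-u'|<n/t$ and $|v-v'|<N/t$. Here we do not require $u<v$ or $u'<v'$.

\begin{lemma}\label{lem-near}
Let $n\ge4$ and $t\in[n]$, and let $\cG$ be an ordered graph on $[n]$ with $\OR(\cG)\le N$. Every set of more than $18t\log n$ edges of $\cG$ contains two near edges.
\end{lemma}

The proofs for matchings in~\cite{bjv,cfls} apply a union bound to a few of the intervals into which the blocks cut a monochromatic copy. We apply one to all subfamilies of these intervals.

\begin{proof}
Color $\cK_{st}$ randomly as in Lemma~\ref{lem-close}. Two disjoint intervals of $[n]$ are \emph{joined} if $\cG$ has an edge between them. Consider a family of $q\ge1$ disjoint nonempty intervals of $[n]$, assigned to $q$ different blocks. There are at most $(n^2t)^q\le n^{3q}$ such families. Call the family \emph{bad} if at least $4q\log n$ pairs of its intervals are joined and the pairs of blocks assigned to the joined pairs all have the same color. The expected number of bad families is at most
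\[\sum_{q\ge1}n^{3q}\cdot2n^{-4q}=\frac{2}{n-1}<1.\]
Fix a coloring with no bad family, and a monochromatic copy of $\cG$ in it.

The nonempty preimages of the blocks partition $[n]$ into at most $t$ intervals, each of size at most $s=\lceil N/t\rceil$. Any $q\ge1$ of them span fewer than $4q\log n$ joined pairs, so one of the $q$ is joined to fewer than $8\log n$ of the others. By removing such intervals one at a time, we list all the intervals so that each is joined to fewer than $8\log n$ later ones. Next, cut each interval into as few subintervals of size at most $\lceil n/t\rceil$ as possible. This gives at most $t+n/\lceil n/t\rceil\le2t$ \emph{pieces} in total.

Write each edge as $\{u,v\}$ so that the interval of $u$ is listed no later than the interval of $v$. Record the piece containing $u$ and the interval containing $v$. There are at most $2t(8\log n+1)\le18t\log n$ different records, and two edges with the same record are near.
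\end{proof}

\begin{lemma}\label{lem-count2}
If $n\ge4$ and $m\le n\log n$, then $a_m\le(CnN\log^2n)^m/(m!)^2$, where $C=432^2$.
\end{lemma}

\begin{proof}
As in Lemma~\ref{lem-count}, we may assume that $N\ge n$, and it suffices to show that
\[a_k\le\frac{CnN\log^2n}{k^2}\,a_{k-1}\qquad\text{for }1\le k\le m.\]
For $k<36\log n$, this follows from $a_k\le n^2a_{k-1}$. Otherwise put $t=\lfloor k/(36\log n)\rfloor$, so that $k/(72\log n)\le t\le n$. By Lemma~\ref{lem-near}, at least $k/2$ edges of each graph counted by $a_k$ are near another edge. Since $t\le n\le N$, a given pair is near at most $2(3n/t)(3N/t)$ pairs. The double counting from Lemma~\ref{lem-count} gives $a_k\le36nNt^{-2}a_{k-1}$, which is enough because $36\cdot72^2=C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-better}]
Let $c=1/(16Ce^3)$ and let $n$ be large.

(i) Put $\Delta=\lceil\rho\rceil$, $m=\lceil\rho n\rceil/2$, and $N=c\Delta^{-4}n^{2-2/\rho}/\log^2n$. Then $n\le m\le n\log n$. By~\eqref{eq-prob}, Lemma~\ref{lem-count2}, and $m!\ge(n/e)^m$,
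\[\Pr\bigl[\minr(G(\rho,n))\le N\bigr]\le\left(\frac{Ce^3\Delta^4N\log^2n}{n^{2-2/\rho}}\right)^m=16^{-m}.\]

(ii) Put $N=cn^2/\log^2n$. The $n!$ matchings $\cM(\pi)$ are distinct ordered graphs with $2n$ vertices and $n$ edges. Lemma~\ref{lem-count2} therefore gives
\[\Pr\bigl[\OR(\cM(\pi))\le N\bigr]\le\frac{\bigl(2CnN\log^2(2n)\bigr)^n}{(n!)^3}\le(8Ce^3c)^n=2^{-n}.\qedhere\]
\end{proof}

\end{document}
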